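\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[2D Euler with growing velocity, by scaling]
{Global well-posedness of the 2D Euler equations with growing velocity, by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cozzi and Kelliher that the 2D Euler equations are well-posed when the vorticity is bounded and the velocity grows more slowly than $|x|^{1/2}$. A dilation of the plane turns the local-in-time velocity bound into a global one, so the solutions are global for every growth rate that the theorem admits. Uniqueness and continuous dependence on the initial velocity come from one elementary estimate on the Biot-Savart kernel.
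\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Serfati \cite{Serfati} showed that the 2D Euler equations are globally well-posed when velocity and vorticity are bounded but need not decay (see \cite{AKLN} for a detailed proof). Cozzi and Kelliher \cite{CK} allowed the velocity to grow almost like $|x|^{1/2}$. They obtained uniqueness, continuous dependence and local existence, and global existence when the growth is very slow, such as $\log^{1/4}|x|$. Our purpose is to prove these results by a short argument, which also removes the restriction on global existence.

For such solutions, the Biot-Savart law is replaced by \emph{Serfati's identity}. Let $K(x)=x^\perp/(2\pi|x|^2)$, where $x^\perp=(-x_2,x_1)$. Fix a radial $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. For $\la>0$, put $\chi_\la=\chi(\cdot/\la)$ and
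\[
 K_\la=\chi_\la K,\qquad
 \Gamma_\la*F=\sum_{i,k}\partial_i\partial_k^\perp\big[(1-\chi_\la)K\big]*F^{ik}
\]
for matrix-valued $F$, where $\nabla^\perp=(-\partial_2,\partial_1)$. With $\omega=\curl u=\nabla^\perp\cdot u$, the identity reads
\begin{equation}\label{e:Serfati}
 u(t)-u^0=K_\la*(\omega(t)-\omega^0)-\int_0^t\Gamma_\la*(u\otimes u)(s)\,ds.
\end{equation}

We work in the setting of \cite{CK}, except that we ask for less smoothness of the weights.

\begin{definition}
A \emph{growth bound} is a concave, nondecreasing function $h\colon[0,\infty)\to(0,\infty)$ with $h'(0)<\infty$ and $\int_1^\infty h(r)r^{-2}\,dr<\infty$. It is a \emph{well-posedness growth bound} if $h^2$ is a growth bound too. We write $h(x)$ for $h(|x|)$. The space $S_h$ consists of the divergence-free vector fields $v$ on $\R^2$ with
\[
 \norm{v}_{S_h}:=\norm{v/h}_\infty+\norm{\curl v}_\infty<\infty.
\]
\end{definition}

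Examples of well-posedness growth bounds are $\log^{1/4}(e+r)$, $(1+r)^\alpha$ for $0\le\alpha<1/2$, and $(e^3+r)^{1/2}/\log(e^3+r)$.

\begin{definition}\label{D:Sol}
A \emph{solution in $S_h$ on $[0,T]$} is a continuous vector field $u$ on $[0,T]\times\R^2$, with $\sup_t\norm{u(t)}_{S_h}<\infty$, such that
\begin{enumerate}
\item $\omega(t)=\omega^0\circ X^{-1}(t)$, where $X$ is the flow map of $u$ (see Section~\ref{S:Flow});
\item \eqref{e:Serfati} holds for every $\la>0$.
\end{enumerate}
\end{definition}

\begin{remark}
The class is written $C(0,T;S_h)$ in \cite{CK}, but what is constructed there is bounded in $S_h$, as here. Indeed, the vorticity of a moving patch is not continuous in time in the $L^\infty$ norm. Every solution has $u/h\in C([0,T];L^\infty)$ by \eqref{e:Time} below, and hence has weak-$*$ continuous vorticity.
\end{remark}

Throughout, $h$ is a well-posedness growth bound, and $c$ denotes constants depending only on $h$ and $\chi$.

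\begin{theorem}\label{T:Existence}
For every $u^0\in S_h$ and every $T>0$ there is a solution in $S_h$ on $[0,T]$ with initial velocity $u^0$. It satisfies
$\norm{u(t)}_{S_h}\le c\norm{u^0}_{S_h}\exp(c\norm{u^0}_{S_h}t)$.
\end{theorem}

To compare two solutions $u_1,u_2$ in $S_h$ on $[0,T]$, with flow maps $X_1,X_2$, let $\zeta\ge h$ be a growth bound such that $\zeta h$ is a growth bound. One may always take $\zeta=h$. Put $w=u_1-u_2$ and $\sigma=\curl w^0=\omega_1^0-\omega_2^0$. Following \cite{CK}, define
\begin{align*}
 Q(t)&=\sup_x\frac{|w(t,x)|}{\zeta(x)},&
 L(t)&=\sup_x\frac{|u_1(t,X_1(t,x))-u_2(t,X_2(t,x))|}{\zeta(x)},\\
 M(t)&=\int_0^tL(s)\,ds,&
 \eta(t)&=\sup_x\frac{|X_1(t,x)-X_2(t,x)|}{\zeta(x)},
\end{align*}
and measure the difference of the data by $a(T)=Q(0)+\sup_{[0,T]\times\R^2}|J|/\zeta$, where
\[
 J(t,x)=\big(K_{h(x)}*(\sigma\circ X_1^{-1}(t))\big)(x)-\big(K_{h(x)}*\sigma\big)(X_1(t,x)).
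\]
Constants $C\ge1$ may depend on $h,\chi,\zeta,T$ and on a bound $A$ for the $S_h$ norms of the velocities on $[0,T]$. Finally, let $\mu(r)=r\log(e+1/r)$ and $\mu(0)=0$.

\begin{theorem}\label{T:Stability}
We have $\eta\le M\le C$. If $a(T)=0$ then $M\equiv Q\equiv0$. Otherwise, for $0<t\le T$,
\begin{equation}\label{e:Stability}
 \int_{ta(T)}^{M(t)}\frac{dr}{\mu(r)}\le Ct,\qquad
 Q(t)\le\big[a(T)+C\mu(M(t))\big]e^{Ct}.
\end{equation}
In particular, $M(t)\le(ta(T))^{e^{-Ct}}$ whenever $M(t)\le1/e$, and $M(t)\le Cta(T)$ whenever $ta(T)\ge1/e$. Also, $M(T)$ and $\sup_tQ(t)$ tend to $0$ with $a(T)$.
\end{theorem}

\begin{cor}\label{C:Uniqueness}
A solution in $S_h$ on $[0,T]$ is determined by its initial velocity.
\end{cor}
\begin{proof}
Take $\zeta=h$. If $w^0=0$ then $\sigma=0$, so $a(T)=0$.
\end{proof}

\begin{theorem}\label{T:Data}
Let $A_1=\sup_t\norm{u_1(t)}_{S_h}$ and $\theta=e^{-cA_1T}$. Then
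\begin{equation}\label{e:Data}
 a(T)\le2\norm{u_1^0-u_2^0}_{S_\zeta}\qquad\text{and}\qquad a(T)\le C\mu\big(Q(0)^\theta\big).
\end{equation}
Consequently, $\sup_tQ(t)\le CQ(0)^\gamma$ for some $\gamma>0$ with the same dependence as $C$.
\end{theorem}

These statements contain the main results of \cite{CK}, which we number as in the 2017 arXiv version. Theorem~\ref{T:Existence} is their Theorem~1.5, with no extra hypothesis for global existence. Theorem~\ref{T:Stability} is their Theorem~1.6, without the assumption that $\zeta/h$ is a growth bound. (Their modulus $\overline\mu$ is comparable to $\mu$ on bounded intervals, and $\overline\mu(r)+r$ is comparable to $\mu(r)$ everywhere.) The first bound in \eqref{e:Data} is their Theorem~1.9. Their Theorem~1.10 treats $h\equiv1$ and $A_1T$ small, and bounds $a(T)$ by a power of $Q(0)$ with exponent below $1/2$. The second bound in \eqref{e:Data} gives the exponent $1/2$ as soon as $cA_1T\le1/2$. It holds for every $h$, which settles a question raised in \cite{CK}.

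The closest later work is that of Cobb and Koch \cite{CobbKoch}. They prove global well-posedness for growth $O(|x|^\alpha)$, $\alpha<1/2$, using a decomposition of the pressure, local energy estimates in Morrey spaces, and a version of Yudovich's argument with time-dependent weights. Their method gives polynomial growth in time and uniqueness among Eulerian solutions, which we do not pursue. It is not stated for growth like $|x|^{1/2}/\log|x|$.

Our proof rests on two observations. The first concerns the dilation $u(t,x)\mapsto u(t,\ell x)/\ell$. It maps solutions to solutions and changes neither time nor $\norm{\omega}_\infty$, but it divides $\norm{u/h}_\infty$ by at least $\sqrt\ell$. The time for which the simplest local estimate holds therefore depends only on $\norm{\omega}_\infty$, which is conserved. This symmetry is well known, and large length scales are central to the energy estimates of \cite{Zelik,Gallay,CobbKoch}. What appears to be new is that the symmetry alone gives global existence.

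The second is that one $L^1$ estimate for $K_\la$, Lemma~\ref{L:Near}, can be used three times. Applied to two translations, it shows that $u$ is log-Lipschitz. Applied to two flows, it gives uniqueness. Applied to a flow and its translate, it bounds $J$. This replaces the Morrey and Calder\'on-Zygmund inequalities, the Littlewood-Paley theory and the transport estimates in negative H\"older spaces of \cite{CK}.

Several ingredients are borrowed. The idea of comparing two flows through \eqref{e:Serfati} comes from \cite{Serfati,AKLN}, and the weights and the choice $\la=h(x)$ come from \cite{CK}. Lemma~\ref{L:Near} is a form of Proposition~4.5 of \cite{CK}, proved by the classical pointwise method (compare \cite{MP,CS,DL}). Lemma~\ref{L:Split} appears in \cite{Kelliher,CK}. Apart from basic facts about ordinary differential equations, the only result that we use without proof is global existence for smooth, compactly supported data.

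Sections~\ref{S:GB} through \ref{S:Flow} collect what we need about growth bounds, the Biot-Savart kernel and flow maps. Theorems~\ref{T:Existence}, \ref{T:Stability} and \ref{T:Data} are proved in Sections~\ref{S:Existence}, \ref{S:Uniqueness} and \ref{S:Data}.

\section{Growth bounds and Osgood's lemma}\label{S:GB}

A growth bound $f$ is concave, positive and nondecreasing. Hence, for $x,y\in\R^2$ and $k\ge1$,
\begin{equation}\label{e:GB}
 f(kx)\le kf(x),\qquad f(x+y)\le f(x)+f(y),\qquad |f(x)-f(y)|\le f'(0)|x-y|.
\end{equation}
We will also use freely that $f\ge f(0)>0$.

Let $\mu_\la(\delta)=\delta\log(e+\la/\delta)$. This is nondecreasing in each variable and homogeneous of degree one in the pair, so
\begin{equation}\label{e:mu}
 \mu_\la(\delta)\le\ell\mu(r)\qquad\text{whenever }\la\le\ell\text{ and }\delta\le\ell r.
\end{equation}

\begin{lemma}\label{L:Osgood}
Let $d\colon[0,T]\to[0,B]$ be continuous, with $d(t)\le b+\kappa\int_0^t\mu(d(s))\,ds$. If $b=0$ then $d\equiv0$. If $b>0$ then
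\[
 \int_b^{d(t)}\frac{dr}{\mu(r)}\le\kappa t\qquad\text{and}\qquad d(t)\le(1+eB)\,b^{e^{-\kappa t}}.
\]
\end{lemma}
\begin{proof}
All but the last inequality is Osgood's lemma \cite[Lemma~3.4]{BCD}. Since $1/\mu(r)\ge-\frac{d}{dr}\log\log(e+1/r)$, the first inequality gives $e+1/d(t)\ge(e+1/b)^{e^{-\kappa t}}\ge b^{-e^{-\kappa t}}$. This implies the second.
\end{proof}

\section{The Biot-Savart kernel and log-Lipschitz velocity fields}\label{S:BS}

Note first that $\norm{K_\la}_{L^1}\le\la$.

\begin{lemma}\label{L:Far}
If $f$ is a growth bound and $|F|\le f$, then $|\Gamma_\la*F(x)|\le c_f(1+f(x)/\la)$, where $c_f$ depends only on $f$ and $\chi$.
\end{lemma}
\begin{proof}
By scaling, $|\Gamma_\la(z)|\le c|z|^{-3}$, and $\Gamma_\la(z)=0$ for $|z|\le\la/2$. So by \eqref{e:GB},
\[
 |\Gamma_\la*F(x)|\le c\int_{\la/2}^\infty\frac{f(x)+f(r)}{r^2}\,dr
 \le c\,\frac{f(x)+f(1)}{\la}+c\int_1^\infty\frac{f(r)}{r^2}\,dr.\qedhere
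\]
\end{proof}

\begin{lemma}\label{L:Near}
Let $Y_1,Y_2$ be measure-preserving maps of $\R^2$. Suppose that $|Y_1(y)-Y_2(y)|\le\delta$ whenever $|Y_1(y)|<\la$ or $|Y_2(y)|<\la$. Then
\[
 \norm{K_\la\circ Y_1-K_\la\circ Y_2}_{L^1}\le c\,\mu_\la(\delta).
\]
\end{lemma}
\begin{proof}
Let $0<|p|\le|q|$, $|p|<\la$ and $|p-q|\le\delta$. We have $|K(p)-K(q)|=|p-q|/(2\pi|p||q|)$ and $|\chi_\la(p)-\chi_\la(q)|\le c\delta/|p|$. Therefore
\[
 |K_\la(p)-K_\la(q)|\le c\min\Big\{\frac1{|p|},\frac{\delta}{|p|^2}\Big\}
 \le g(p):=\frac{c\,\delta\,\mathbf 1_{\{|p|<\la\}}}{|p|\,(|p|+\delta)}.
\]
It follows that $|K_\la\circ Y_1-K_\la\circ Y_2|\le g\circ Y_1+g\circ Y_2$ almost everywhere. Each term on the right has integral $\int g=2\pi c\,\delta\log(1+\la/\delta)$.
\end{proof}

Let $\varphi(x)=-\chi'(|x|)/(2\pi|x|)$ and $\varphi_\la=\la^{-2}\varphi(\cdot/\la)$. Then $\varphi$ is smooth, is supported in the closed unit disk, and has integral $1$. Since $\norm{\nabla\varphi_\la}_{L^1}=c/\la$,
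\begin{equation}\label{e:Smooth}
 |\varphi_\la*v(x)-\varphi_\la*v(x')|\le c\,\frac{|x-x'|}{\la}\sup_{|y-x|\le\la+|x-x'|}|v(y)|.
\end{equation}

\begin{lemma}\label{L:Split}
If $v\in S_h$ then $v=K_\la*\curl v+\varphi_\la*v$ for every $\la>0$.
\end{lemma}
\begin{proof}
The compactly supported function $N(x)=-\int_{|x|}^\infty\chi(r/\la)(2\pi r)^{-1}\,dr$ satisfies $\nabla^\perp N=K_\la$ and $\Delta N=\delta_0-\varphi_\la$. Because $\dv v=0$, we have $\nabla^\perp\curl v=\Delta v$. Hence $K_\la*\curl v=N*\Delta v=v-\varphi_\la*v$.
\end{proof}

\begin{lemma}\label{L:LL}
If $v\in S_h$ then $|v(x)-v(x')|\le c\norm{v}_{S_h}\,\mu_{h(x)}(|x-x'|)$ for all $x,x'$.
\end{lemma}
\begin{proof}
Let $\delta=|x-x'|$, and use Lemma~\ref{L:Split} with $\la=h(x)+\delta$. Apply Lemma~\ref{L:Near} to $y\mapsto x-y$ and $y\mapsto x'-y$. It shows that $K_\la*\curl v$ contributes at most $c\norm{v}_{S_h}\mu_\la(\delta)$, and $\mu_\la(\delta)\le2\mu_{h(x)}(\delta)$. By \eqref{e:GB}, $h\le c\la$ on the disk of radius $2\la$ about $x$. So by \eqref{e:Smooth}, $\varphi_\la*v$ contributes at most $c\norm{v}_{S_h}\delta$.
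\end{proof}

\section{Flow map bounds}\label{S:Flow}

Let $u$ be continuous on $[0,T]\times\R^2$, with $\norm{u(t)}_{S_h}\le A$. Then $u$ is divergence-free, grows at most linearly, and is locally log-Lipschitz by Lemma~\ref{L:LL}. By Osgood's theorem its trajectories are unique, and they define a flow $X(t)$ of measure-preserving homeomorphisms (see \cite[Chapter~3]{BCD} or \cite{MP}).

\begin{lemma}\label{L:Flow}
For any growth bound $\zeta\ge h$ and $t\in[0,T]$,
\begin{equation}\label{e:Flow}
 e^{-Ct}\zeta(x)\le\zeta(X(t,x))\le e^{Ct}\zeta(x),\qquad |X(t,x)-x|\le Ct\,h(x).
\end{equation}
If $\ell\ge h(y)$ and $|y-y'|\le\ell r$ with $0<r\le1$, then
\begin{equation}\label{e:Holder}
 |X(t,y)-X(t,y')|\le C\ell\,r^{e^{-cAt}}.
\end{equation}
\end{lemma}
\begin{proof}
Along a trajectory, $|\frac{d}{dt}\zeta(X)|\le\zeta'(0)Ah(X)\le C\zeta(X)$ for almost every $t$. This gives the first part of \eqref{e:Flow}. The second follows from the case $\zeta=h$, since $|u|\le Ah$.

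For \eqref{e:Holder}, let $\ell'=e^{CT}\ell$, so that $h(X(t,y))\le\ell'$, and let $d(t)=|X(t,y)-X(t,y')|/\ell'$. Since $h(y')\le c\ell$, \eqref{e:Flow} shows that $d\le C$. Lemma~\ref{L:LL} and \eqref{e:mu} give $d(t)\le r+cA\int_0^t\mu(d(s))\,ds$, and Lemma~\ref{L:Osgood} applies.
\end{proof}

\section{Existence}\label{S:Existence}

Let $u$ be a solution in $S_h$ and let $s<t$. Subtract \eqref{e:Serfati} at time $s$ from \eqref{e:Serfati} at time $t$, and apply Lemma~\ref{L:Far} with $f=h^2$. Since $\norm{\omega}_\infty$ is conserved, we obtain, for all $x$ and $\la$,
\begin{equation}\label{e:Basic}
 |u(t,x)-u(s,x)|\le2\la\norm{\omega^0}_\infty+c\Big(1+\frac{h(x)^2}{\la}\Big)\int_s^t\norm{u(r)/h}_\infty^2\,dr.
\end{equation}
The choice $\la=(t-s)^{1/2}h(x)$ gives
\begin{equation}\label{e:Time}
 |u(t,x)-u(s,x)|\le C(t-s)^{1/2}h(x).
\end{equation}
The choice $\la=h(x)$, combined with dilations, gives the global bound.

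\begin{prop}\label{P:Apriori}
If $u$ is a solution in $S_h$ on $[0,T]$ and $\norm{u^0}_{S_h}\le A_0$, where $A_0>0$, then $\norm{u(t)}_{S_h}\le cA_0e^{cA_0t}$.
\end{prop}
\begin{proof}
For $\ell\ge1$, let $D_\ell u(t,x)=u(t,\ell x)/\ell$. This field has vorticity $\omega(t,\ell x)$ and flow map $X(t,\ell x)/\ell$. Its Serfati identity at scale $\la$ is that of $u$ at scale $\ell\la$. Also $h(x)\le h(\ell x)\le\sqrt\ell\,h(x)$, by \eqref{e:GB} for $h^2$, so at each time
\begin{equation}\label{e:Scale}
 \ell^{-1}\norm{u/h}_\infty\le\norm{D_\ell u/h}_\infty\le\ell^{-1/2}\norm{u/h}_\infty.
\end{equation}
Thus every dilate $v=D_\ell u$ is a solution in $S_h$ with vorticity bounded by $A_0$. By \eqref{e:Basic} with $\la=h(x)$, the function $\Lambda(t)=\norm{v(t)/h}_\infty$ satisfies
\[
 \Lambda(t)\le\Lambda(s)+2A_0+c_0\int_s^t\Lambda(r)^2\,dr,
\]
where $c_0$ depends only on $h$ and $\chi$. Let $\tau=1/(6c_0A_0)$, and consider only times in $[0,T]$.

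Suppose that $\Lambda(s)\le A_0$. Comparison with the solution of $y'=c_0y^2$, $y(s)=3A_0$, gives $\Lambda\le6A_0$ on $[s,s+\tau]$. Applying \eqref{e:Scale} to $v$ with $\ell=36$, we conclude that
\[
 \norm{v(s)/h}_\infty\le A_0\quad\Longrightarrow\quad
 \norm{D_{36}v(t)/h}_\infty\le A_0\ \text{ for }s\le t\le s+\tau.
\]
Since $D_{36}D_\ell=D_{36\ell}$, induction gives $\norm{D_{36^n}u(t)/h}_\infty\le A_0$ for $(n-1)\tau\le t\le n\tau$. By \eqref{e:Scale}, $\norm{u(t)/h}_\infty\le36^nA_0\le36^{1+t/\tau}A_0$ on this interval.
\end{proof}

What remains is a routine approximation. We use the following classical theorem (\cite{McGrath}, or \cite[Chapter~4]{MB}): for divergence-free data in $C_c^\infty(\R^2)$, the Euler equations have a global smooth solution, with $u=K*\omega$ bounded and $\omega(t)=\omega^0\circ X^{-1}(t)$.

Such a $u$ is a solution in the sense of Definition~\ref{D:Sol}. Indeed,
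\[
 u(t)-u^0-K_\la*(\omega(t)-\omega^0)=\int_0^t\big[(1-\chi_\la)K\big]*\partial_s\omega\,ds,
 \qquad\partial_s\omega=-\curl\dv(u\otimes u),
\]
and two integrations by parts give \eqref{e:Serfati}. There are no boundary terms, because $\omega$ has compact support and so $u=O(|x|^{-1})$ and $\nabla u=O(|x|^{-2})$.

\begin{proof}[Proof of Theorem~\ref{T:Existence}]
Let $A_0=\norm{u^0}_{S_h}$, which we may assume is positive. Write $u^0=\nabla^\perp\psi$ with $\psi(0)=0$, so that $|\psi(x)|\le A_0|x|h(x)$. Put
\[
 u_n^0=\varphi_{1/n}*\nabla^\perp(\chi_n\psi)\in C_c^\infty(\R^2).
\]
We have $|\nabla(\chi_n\psi)|\le cA_0h$ and $|\Delta(\chi_n\psi)|\le A_0+cA_0h(n)/n\le cA_0$. Hence $\norm{u_n^0}_{S_h}\le cA_0$. Moreover, $u_n^0\to u^0$ locally uniformly and $\omega_n^0\to\omega^0$ in $L^1_{loc}$.

Let $u_n$ be the corresponding smooth solutions. By Proposition~\ref{P:Apriori}, $\norm{u_n(t)}_{S_h}\le cA_0e^{cA_0t}$. By Lemma~\ref{L:LL} and \eqref{e:Time}, the $u_n$ are locally equicontinuous on $[0,T]\times\R^2$. So a subsequence converges locally uniformly to a continuous $u$ with the same bound in $S_h$, and $\omega_n(t)\to\omega(t)$ weak-$*$ in $L^\infty$ for each $t$. The identity \eqref{e:Serfati} passes to the limit: in the first term because $K_\la\in L^1$, and in the second by dominated convergence, since $|u_n\otimes u_n|\le Ch^2$.

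For fixed $y$, the trajectories $X_n(\cdot,y)$ are uniformly Lipschitz, and each of their limit points is a trajectory of $u$. Hence $X_n(t,y)\to X(t,y)$. For $\phi\in C_c^\infty(\R^2)$, the functions $\phi\circ X_n(t)$ are supported in a fixed disk, by \eqref{e:Flow}. Therefore
\[
 \int\phi\,\omega(t)=\lim_n\int\phi(X_n(t,y))\,\omega_n^0(y)\,dy=\int\phi(X(t,y))\,\omega^0(y)\,dy,
\]
which says that $\omega(t)=\omega^0\circ X^{-1}(t)$.
\end{proof}

\section{Uniqueness}\label{S:Uniqueness}

In this section and the next we fix $(t,x)$ and write $\la=h(x)$, $x'=X_1(t,x)$ and $a=a(T)$. Since $\la\le\zeta(x)$, \eqref{e:Flow} and \eqref{e:GB} show that, for $i=1,2$,
\begin{equation}\label{e:Local}
 |X_i(t,y)-x|\le\la\quad\Longrightarrow\quad\zeta(y)\le C\zeta(X_i(t,y))\le C\zeta(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Stability}]
Integrating the equations for the trajectories gives $\eta\le M$, and \eqref{e:Flow} gives $L\le C$, so $M\le C$. Subtracting the two Serfati identities, we find that $w(t,x)=I_0+I_1+I_2$, where
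\begin{align*}
 I_0&=w^0(x)-K_\la*\sigma(x)+K_\la*(\sigma\circ X_1^{-1}(t))(x),\\
 I_1&=\int\big[K_\la(x-X_1(t,y))-K_\la(x-X_2(t,y))\big]\,\omega_2^0(y)\,dy,\\
 I_2&=-\int_0^t\Gamma_\la*(u_1\otimes w+w\otimes u_2)(s,x)\,ds.
\end{align*}

The term $I_0$ vanishes when the data agree. In general, Lemma~\ref{L:Split} at $x$ and at $x'$ gives
\[
 I_0=J(t,x)+w^0(x')+\big[\varphi_\la*w^0(x)-\varphi_\la*w^0(x')\big].
\]
By \eqref{e:Flow}, $|w^0(x')|\le Q(0)e^{Ct}\zeta(x)$ and $|x-x'|\le Ct\la$. By \eqref{e:Smooth}, the bracket is then at most $CtQ(0)\zeta(x)$. Hence $|I_0|\le ae^{Ct}\zeta(x)$.

By \eqref{e:Local}, Lemma~\ref{L:Near} applies to $Y_i=x-X_i(t,\cdot)$ with $\delta=C\zeta(x)M(t)$. With \eqref{e:mu}, it gives $|I_1|\le C\zeta(x)\mu(M(t))$.

The tensor in $I_2$ is at most $CQ(s)\zeta h$, so Lemma~\ref{L:Far} with $f=\zeta h$ gives $|I_2|\le C\zeta(x)\int_0^tQ$.

Adding these bounds and taking the supremum over $x$, we have
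\[
 Q(t)\le ae^{Ct}+C\mu(M(t))+C\int_0^tQ(s)\,ds.
\]
As $M$ is nondecreasing, Gronwall's lemma yields the bound on $Q$ in \eqref{e:Stability}.

Next, by Lemma~\ref{L:LL}, \eqref{e:Flow} and \eqref{e:mu},
\begin{align*}
 |u_1(t,x')-u_2(t,X_2(t,x))|&\le|w(t,x')|+cA\,\mu_{h(x')}\big(\zeta(x)M(t)\big)\\
 &\le\zeta(x)\big[e^{Ct}Q(t)+C\mu(M(t))\big].
\end{align*}
Inserting the bound on $Q$ gives $L(t)\le ae^{Ct}+C\mu(M(t))$. Hence
\begin{equation}\label{e:M}
 M(s)\le b+C\int_0^s\mu(M(r))\,dr\quad\text{for }s\le t,\qquad b:=ta\,e^{Ct}.
\end{equation}
If $a=0$ then $M\equiv0$ by Lemma~\ref{L:Osgood}, and so $Q\equiv0$. Otherwise that lemma gives $\int_b^{M(t)}dr/\mu(r)\le Ct$, while $\int_{ta}^b dr/\mu(r)\le Ct$ because $\mu(r)\ge r$. This proves \eqref{e:Stability}.

For $r\le1/e$ we have $\mu(r)\le2r\log(1/r)$. So if $ta<M(t)\le1/e$, integrating in \eqref{e:Stability} gives $M(t)\le(ta)^{e^{-Ct}}$. The same bound is trivial if $M(t)\le\min\{ta,1/e\}$. The bound for $ta\ge1/e$ follows from $M\le C$. Finally, \eqref{e:Stability} forces $M(T)\to0$, and hence $\sup_tQ(t)\to0$, as $a\to0$.
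\end{proof}

\section{Continuous dependence on initial data}\label{S:Data}

The first term of $J$ is the integral of $\curl w^0$ against a kernel that has been distorted by the flow, and is too rough for an integration by parts. We mollify the kernel, and use Lemma~\ref{L:Near} to control the error.

\begin{proof}[Proof of Theorem~\ref{T:Data}]
Since $\norm{K_\la}_{L^1}\le\la\le\zeta(x)$, we have $|J|\le2\norm{\sigma}_\infty\zeta$. This is the first bound in \eqref{e:Data}. It shows that $a\le C$, so for the second bound we may assume that $0<Q_0\le1$, where $Q_0=Q(0)$.

By Lemma~\ref{L:Split} and \eqref{e:Flow}, the second term of $J$ satisfies
\[
 |K_\la*\sigma(x')|=|w^0(x')-\varphi_\la*w^0(x')|\le CQ_0\zeta(x).
\]
The first term is $\int G\sigma$, where $G(y)=K_\la(x-X_1(t,y))$. Put
\[
 \eps=Q_0\zeta(x),\qquad\beta=\sup_{|z|\le\eps}\norm{G(\cdot-z)-G}_{L^1}.
\]
Because $\int\varphi_\eps=1$ and $\int\nabla\varphi_\eps=0$,
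\[
 \norm{G-\varphi_\eps*G}_{L^1}\le c\beta,\qquad\norm{\nabla(\varphi_\eps*G)}_{L^1}\le c\beta/\eps.
\]
By \eqref{e:Local} and \eqref{e:GB}, $\zeta\le C\zeta(x)$ on the support of $\varphi_\eps*G$, so $|w^0|\le C\eps$ there. Integrating by parts, for each component $G^j$,
\[
 \Big|\int G^j\sigma\Big|
 =\Big|\int(G^j-\varphi_\eps*G^j)\,\sigma-\int\nabla^\perp(\varphi_\eps*G^j)\cdot w^0\Big|\le C\beta.
\]

To bound $\beta$, let $|z|\le\eps$, $Y_1(y)=x-X_1(t,y)$ and $Y_2(y)=x-X_1(t,y-z)$. Suppose that $|Y_1(y)|<\la$ or $|Y_2(y)|<\la$. By \eqref{e:Local}, $h\le C\zeta(x)$ at $y$ or at $y-z$. Then \eqref{e:Holder}, applied to $u_1$ with $\ell=C\zeta(x)$ and $r=Q_0$, gives $|Y_1(y)-Y_2(y)|\le C\zeta(x)Q_0^\theta$. By Lemma~\ref{L:Near} and \eqref{e:mu}, $\beta\le C\zeta(x)\mu(Q_0^\theta)$. Since $Q_0\le\mu(Q_0^\theta)$, the second bound in \eqref{e:Data} follows.

Finally, $\mu(r)\le C\sqrt r$ for $r\le C$, so $a\le CQ_0^{\theta/2}$. Lemma~\ref{L:Osgood} and \eqref{e:M} give $M(T)\le Ca^{e^{-CT}}$, and \eqref{e:Stability} gives $Q(t)\le C(a+M(T)^{1/2})$. Together these yield $\sup_tQ(t)\le CQ_0^\gamma$ with $\gamma=\theta e^{-CT}/4$.
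\end{proof}

\end{document}
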